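\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Multi-peak blow-up in the Brezis--Nirenberg problem]{Multi-peak blow-up in the Brezis--Nirenberg problem with a sub-critical perturbation. A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gao and Ma described the behavior, as $\eps\to0$, of all positive solutions of
\[
-\Delta u=u^{2^*-1}+\eps u^{q-1}\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega ,
\]
by means of the theory of isolated simple blow-up points. We give a short proof which does not use that theory. One reflection lemma gives an $L^1$ bound for $\Delta u$. H\"older's inequality and an absorption argument turn this into the sharp pointwise bound by a sum of bubbles, and the reflection lemma then separates the bubbles. We also recover their decomposition, blow-up rates, local uniqueness and nondegeneracy. The last two are obtained without the restrictions $N\ge5$ and $q\ge 2^*-1$.
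\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\Omega\subset\R^N$, $N\ge3$, be a smooth bounded domain, $2^*=\frac{2N}{N-2}$ and $2<q<2^*$. We study the classical solutions of
\begin{equation}\label{P}
\begin{cases}
-\Delta u=u^{2^*-1}+\eps u^{q-1},\quad u>0,&\text{in }\Omega,\\
u=0,&\text{on }\partial\Omega,
\end{cases}
\end{equation}
as $\eps\searrow0$, with no assumption on their energy.

For $q>\max\{2,\frac4{N-2}\}$, solutions exist for all $\eps>0$ by the work of Brezis and Nirenberg \cite{BN}. For the linear perturbation $q=2$, blow-up at one point was analyzed by Han \cite{Han} and Rey \cite{Rey}, and blow-up at several points by Cerqueti--Grossi \cite{CG}, Cao--Luo--Peng \cite{CLP} and K\"onig--Laurain \cite{KL1,KL2}. The multi-peak theory for $q>2$ is due to Gao and Ma \cite{GM}, who follow the local analysis of Schoen and Li \cite{Li}. The spectrum of the linearized operator has since been studied by Yang and Zhao \cite{YZ}. Our aim is a simpler proof of the blow-up theorem \cite[Theorem 1.1]{GM} and of the four theorems that are built on it there.

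We need some notation. Put $m=\frac{N-2}2$, $p=2^*-1$ and
\[
U_{x,\lambda}(y)=\alpha_N\Big(\frac{\lambda}{1+\lambda^2|y-x|^2}\Big)^m,\qquad \alpha_N=(N(N-2))^{m/2},\qquad U=U_{0,1}.
\]
Let $\Gamma$ be the fundamental solution of $-\Delta$, let $G(x,y)=\Gamma(x-y)-H(x,y)$ be the Green function of $\Omega$, and let $R(x)=H(x,x)$. With $A=\int_{\R^N}U^p$ and $S$ the Sobolev constant,
\[
U_{x,\lambda}=\Gamma*U_{x,\lambda}^p,\qquad A\,\Gamma(y)=\alpha_N|y|^{2-N},\qquad \int_{\R^N}U^{p+1}=S^{N/2}.
\]
The main theorem is the following.

\begin{Thm}\label{T1}
Let $N\ge3$ and $2<q<2^*$. There are $\eps_0,M_0>0$, depending only on $\Omega,N,q$, such that every solution of \eqref{P} with $\eps<\eps_0$ satisfies $M_0^{-1}\le\|u\|_{H^1_0}\le M_0$. Let $u_\eps$ be a sequence of solutions with $\eps\to0$.
\begin{enumerate}
\item If $\|u_\eps\|_\infty$ is bounded, a subsequence converges in $C^2(\bar\Omega)$ to a solution of \eqref{P} with $\eps=0$.
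\item Otherwise, along a subsequence, $u_\eps\rightharpoonup0$ weakly but not strongly in $H^1_0(\Omega)$, and there are points $x_{1,\eps},\dots,x_{n,\eps}$ such that, with $\lambda_{j,\eps}$ defined by $u_\eps(x_{j,\eps})=\alpha_N\lambda_{j,\eps}^m$,
\begin{enumerate}
\item $x_{j,\eps}\to a_j\in\Omega$, $\lambda_{j,\eps}\to\infty$ and $\nabla u_\eps(x_{j,\eps})=0$;
\item $\dist(a_j,\partial\Omega)\ge\delta_0$ and $|a_i-a_j|\ge\delta_0$ for $i\ne j$, where $\delta_0=\delta_0(\Omega)>0$;
\item $\lambda_{j,\eps}^{-m}u_\eps(x_{j,\eps}+\cdot/\lambda_{j,\eps})\to U$ in $C^2_{loc}(\R^N)$, hence also in $H^1_{loc}(\R^N)$;
\item $|\nabla u_\eps|^2\rightharpoonup S^{N/2}\sum_j\delta_{a_j}$ as measures;
\item $u_\eps\le C\sum_jU_{x_{j,\eps},\lambda_{j,\eps}}$ in $\Omega$, and $u_\eps\ge c_K\sum_jU_{x_{j,\eps},\lambda_{j,\eps}}$ on each compact $K\subset\Omega$, with $c_K>0$;
\item $\eps\le C\lambda_{j,\eps}^{2-mq}$;
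\item $\mu_j=\lim(\lambda_{1,\eps}/\lambda_{j,\eps})^m$ exists in $(0,\infty)$;
\item $\lambda_{1,\eps}^mu_\eps\to A\sum_j\mu_jG(a_j,\cdot)$ in $C^1_{loc}(\bar\Omega\setminus\{a_1,\dots,a_n\})$.
\end{enumerate}
\end{enumerate}
\end{Thm}

\begin{Rem}
\begin{enumerate}
\item In \cite[Theorem 1.1]{GM} it is also assumed that $q>\frac4{N-2}$, and the scales are $\alpha_N^{1/m}\lambda_{j,\eps}$. This factor only changes constants and the normalization of the limit in (c).
\item The later theorems of \cite{GM} assume that \eqref{P} has no solution for $\eps=0$. This forces alternative (2), and alternative (2) is all that we use below.
\end{enumerate}
\end{Rem}

In the remaining theorems $\max\{2,\frac4{N-2}\}<q<2^*$ and $\lambda_\eps=\min_j\lambda_{j,\eps}$. Let $PU_{x,\lambda}\in H^1_0(\Omega)$ be the solution of $-\Delta PU_{x,\lambda}=U_{x,\lambda}^p$.

\begin{Thm}\label{T2}
In alternative \textup{(2)} one can move $x_{j,\eps}$ by $o(\lambda_\eps^{-1})$ and multiply $\lambda_{j,\eps}$ by $1+o(1)$ so that
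$w_\eps=u_\eps-\sum_jPU_{x_{j,\eps},\lambda_{j,\eps}}$
is orthogonal in $H^1_0(\Omega)$ to the derivatives of each $PU_{x_{j,\eps},\lambda_{j,\eps}}$ with respect to its $N+1$ parameters. Moreover, with $q_*=\frac{3N-2}{2N-4}$,
\begin{equation}\label{wH1}
\|w_\eps\|_{H^1_0}\le C\begin{cases}
\lambda_\eps^{\frac{N+2}2-(N-2)q},&N\le5,\ q<q_*,\\
\lambda_\eps^{2-N}(\ln\lambda_\eps)^{\frac{N+2}{2N}},&N\le5,\ q=q_*,\\
\lambda_\eps^{2-N},&N\le5,\ q>q_*,\\
\lambda_\eps^{-\frac{N+2}2}(\ln\lambda_\eps)^{\frac{N+2}{2N}},&N\ge6.
\end{cases}
\end{equation}
\end{Thm}

For distinct points $\vec x=(x_1,\dots,x_n)$ of $\Omega$, let $M(\vec x)$ be the matrix with diagonal entries $R(x_i)$ and off-diagonal entries $-G(x_i,x_j)$. By the Perron--Frobenius theorem its lowest eigenvalue $\rho(\vec x)$ is simple and has a positive eigenvector $\Lambda(\vec x)$, which we normalize by $\Lambda_1=1$. Put $B=\int_{\R^N}U^q$, $\gamma=2^*-q\in(0,2)$ and
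\[
\Psi(\vec x,\vec s)=\frac{A^2}2\langle\vec s,M(\vec x)\vec s\,\rangle-\frac Bq\sum_js_j^\gamma,\qquad
\Phi_n(\vec x,\vec\ell\,)=\Psi(\vec x,\ell_1^m,\dots,\ell_n^m)
\]
for $\vec s,\vec\ell\in(0,\infty)^n$. The error $\mathrm F_{N,q}(\lambda_\eps)$ of \cite{GM} is comparable to
\[
F=\lambda_\eps^{N-(N-2)q}+\begin{cases}\lambda_\eps^{-1},&N=3,\\ \lambda_\eps^{-2}\ln\lambda_\eps,&N=4,\\ \lambda_\eps^{-2},&N\ge5.\end{cases}
\]

\begin{Thm}\label{T3}
In the setting of Theorem \ref{T2} we have $\rho(\vec a)\ge0$.
\begin{enumerate}
\item If $\rho(\vec a)>0$, then
\begin{equation}\label{rate}
\ell_{j,\eps}:=\big(\eps^{\frac1{mq-2}}\lambda_{j,\eps}\big)^{-1}\to\ell_j\in(0,\infty),
\end{equation}
and $(\vec a,\vec\ell\,)$ is a critical point of $\Phi_n$. The vector $\vec\ell$ minimizes $\Phi_n(\vec a,\cdot)$ and is its only critical point. If $(\vec a,\vec\ell\,)$ is nondegenerate, then $|x_{j,\eps}-a_j|+|\ell_{j,\eps}-\ell_j|=O(F)$.
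\item If $\rho(\vec a)=0$, then $\nabla\rho(\vec a)=0$, $\vec\mu=\Lambda(\vec a)$ and
\[
\eps\lambda_{j,\eps}^{mq-2}=O(F),\qquad\rho(\vec x_\eps)=o(F),\qquad|\nabla\rho(\vec x_\eps)|=O(F).
\]
\end{enumerate}
\end{Thm}

We say that $u_\eps$ \emph{concentrates at} $(\vec a,\vec\ell\,)$ if the conclusions of Theorem \ref{T1}(2) and \eqref{rate} hold. It makes no difference whether one uses the parameters of Theorem \ref{T1} or those of Theorem \ref{T2}.

\begin{Thm}\label{T4}
Let $N\ge3$, and let $u_\eps,\tilde u_\eps$ be solutions of \eqref{P} concentrating at the same nondegenerate critical point $(\vec a,\vec\ell\,)$ of $\Phi_n$. For small $\eps$ we have $u_\eps=\tilde u_\eps$, and the problem
\begin{equation}\label{lin}
-\Delta v=\big(pu_\eps^{p-1}+\eps(q-1)u_\eps^{q-2}\big)v,\qquad v\in H^1_0(\Omega),
\end{equation}
has only the zero solution.
\end{Thm}

\begin{Rem}
In \cite{GM}, Theorem \ref{T4} is stated for $N\ge5$ and $q\ge2^*-1$, and the uniqueness of $\vec\ell$ in Theorem \ref{T3} for $q\ge2^*-1$. For $N\ge4$, the eigenvalue expansions of \cite{YZ} give nondegeneracy when a reduced matrix is invertible, and that paper also proves positivity of the matrix governing dilations. We do not discuss the count of solutions in \cite{GM}, which needs an existence theorem in addition.
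\end{Rem}

\begin{Rem}
The proof is related to earlier work as follows.
\begin{enumerate}
\item Theorem \ref{T1} is proved from the classification of entire solutions \cite{CGS} and linear elliptic theory. There are no isolated or isolated simple blow-up points, no barriers in the neck regions, and no second blow-up to exclude clusters. The Poho\v zaev identity is needed only for (f).
\item The closest arguments use moving planes or spheres. The estimate in Lemma \ref{supinf} goes back to Chen and Lin \cite{CL}; see also Zhang \cite{Z}, Choi--Kim--Lee \cite[Appendix A]{CKL} and, for several bubbles of conformally invariant equations, Li--Nguyen \cite{LN}. Li and Zhang \cite{LZ} proved $\sup\times\inf$ inequalities and interior energy bounds for general nonlinearities. Lemma \ref{bdry} is a version of the boundary monotonicity in \cite{FLN,Han}, and the use of sets of small measure in Lemma \ref{refl} comes from Berestycki--Nirenberg \cite{BeN}. We prove all three lemmas.
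\item Our main departure from these works is Proposition \ref{upper}. In the method of \cite{CL,Z} one shows that each neck carries little mass, and then applies local regularity and Harnack's inequality on annuli. We need only a bound for the total mass, and we treat all bubbles at once, before knowing that they are separated. The tool is the elementary case of the $3G$ inequality from the theory of Schr\"odinger operators \cite{CFZ}.
\item In the later sections we borrow the choice of parameters from Bahri--Coron \cite{BC}, the compactness argument for the remainder from \cite{CL}, and the integral form of the Poho\v zaev identity from Jin--Li--Xiong \cite{JLX}. The use of analyticity when $\rho(\vec a)=0$ follows \cite{KL1,KL2,GM}. Uniqueness is proved by subtracting Poho\v zaev identities, as in \cite{CLP,GM}. We first move the peaks of one solution onto those of the other, so that no rate of convergence is needed.
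\end{enumerate}
\end{Rem}

Section 2 contains the proof of Theorem \ref{T1}. Theorems \ref{T2}, \ref{T3} and \ref{T4} are proved in Sections 3, 4 and 5. Standard facts are collected in the Appendix.

\smallskip
\noindent\textbf{Notations.}
We take $\eps\le1$ and usually drop the index $\eps$. Constants $C,c>0$ do not depend on $\eps$, and $B(x,r)$ is an open ball. Functions on $\Omega$ are extended by zero, and $\Omega_t=\{x\in\Omega:\dist(x,\partial\Omega)\ge t\}$. We write $U_j=U_{x_j,\lambda_j}$, $W=\sum_jU_j$ and
\[
f(s)=s^p+\eps s^{q-1},\qquad\text{so that}\qquad f(s)\le2s^p+\eps s.
\]
Note that $m(p-1)=2$.

\section{Multiple bubbling}

\subsection{Reflection in spheres}
Let $u$ solve \eqref{P}. For a given center $z\in\R^N$ and $r\ge0$ put
\[
u^r(y)=\Big(\frac r{|y-z|}\Big)^{N-2}u(y^r),\qquad y^r=z+\frac{r^2(y-z)}{|y-z|^2}.
\]

\begin{Lem}\label{refl}
Let $D\subset\Omega$ be open. Suppose that $u^r\le u$ on $\partial D\setminus B(z,r)$ for all $r\in(0,r_1]$. Then $u^r\le u$ in $D^r=\{y\in D:|y-z|>r\}$ for all these $r$.
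\end{Lem}

\begin{proof}
At the points of $D^r$ where $u^r>0$,
\begin{equation}\label{sub}
-\Delta u^r=(u^r)^p+\eps\Big(\frac r{|y-z|}\Big)^{2N-(N-2)q}(u^r)^{q-1}<f(u^r).
\end{equation}
Let $E_r=\{y\in D^r:u^r>u\}$. The Lipschitz function $w=u^r-u$ vanishes on $\partial E_r$. Since $u^r\le\|u\|_\infty$ in $D^r$, it satisfies $-\Delta w\le f'(\|u\|_\infty)w$ in $E_r$. Testing with $w$ and using Poincar\'e's inequality $\int_{E_r}w^2\le C|E_r|^{2/N}\int_{E_r}|\nabla w|^2$, we find that either $E_r=\emptyset$ or $|E_r|\ge c(u)>0$.

The set $I=\{r\in[0,r_1]:E_r=\emptyset\}$ is closed and contains $0$. If $r\in I$, then $u^r<u$ in $D^r$. Indeed, a zero of $u-u^r$ would be an interior minimum at which $\Delta(u-u^r)<0$, by \eqref{sub}. Hence $|E_s|\to0$ as $s\to r$, by dominated convergence. So $I$ is also open, and $I=[0,r_1]$.
\end{proof}

We apply this twice, first with a center outside $\Omega$. Let $\nu$ be the inner unit normal at $\xi\in\partial\Omega$.

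\begin{Lem}\label{bdry}
There is $\delta=\delta(\Omega)>0$ such that every solution satisfies
\[
u(\xi+s\nu)\le2u(\xi+t\nu)\qquad\text{for }\xi\in\partial\Omega,\quad0<s<t\le2\delta .
\]
\end{Lem}

\begin{proof}
Fix $r_0>0$ such that the balls $B(\xi-2r_0\nu,2r_0)$ do not meet $\Omega$. Let $z=\xi-r_0\nu$ and $r\le r_0+2\delta$. If $y\in\Omega\cap B(z,r)$, the inequalities $|y-\xi+2r_0\nu|\ge2r_0$ and $|y-z|<r$ give $|y-\xi|^2\le2(r^2-r_0^2)=O(\delta)$. The segment from $y$ to $y^r$ therefore lies within $O(\sqrt\delta)$ of $\xi$ and has direction $\nu+O(\sqrt\delta)$. For small $\delta$ the signed distance to $\partial\Omega$ increases along it, so $y^r\in\Omega$.

It follows that $u^r=0$ on $\partial\Omega\setminus B(z,r)$, and Lemma \ref{refl} applies with $D=\Omega$. At the point $\xi+t\nu$, with $r^2=(r_0+s)(r_0+t)$, it gives $(r_0+s)^mu(\xi+s\nu)\le(r_0+t)^mu(\xi+t\nu)$. This proves the claim for small $\delta$.
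\end{proof}

We also take $\delta$ so small that $(\xi,t)$, $0\le t\le2\delta$, are smooth normal coordinates near $\partial\Omega$.

\subsection{Peaks and the mass bound}
Consider now a sequence of solutions with $\eps\to0$ and $\|u\|_\infty=\alpha_N\lambda^m\to\infty$; this defines $\lambda$. A \emph{peak} is a sequence $(x_*,\lambda_*)$ such that $x_*\in\Omega_\delta$, $\nabla u(x_*)=0$, $u(x_*)=\alpha_N\lambda_*^m$, the ratio $\lambda/\lambda_*\ge1$ has a finite limit, and
\[
\lambda_*^{-m}u(x_*+\cdot/\lambda_*)\to U\quad\text{in }C^2_{loc}(\R^N).
\]

\begin{Lem}\label{peak}
If $u(y_\eps)\ge c\lambda^m$, then along a subsequence there is a peak with $\lambda|x_*-y_\eps|$ bounded. If $y_\eps$ is a maximum point of $u$, we may take $(x_*,\lambda_*)=(y_\eps,\lambda)$.
\end{Lem}

\begin{proof}
Suppose first that $y_\eps\in\Omega_\delta$. The functions $v=\lambda^{-m}u(y_\eps+\cdot/\lambda)$ satisfy $v\le\alpha_N$, $v(0)\ge c$ and $-\Delta v=v^p+\eps\lambda^{mq-N}v^{q-1}$ in $B(0,\delta\lambda)$. By elliptic estimates and Theorem \ref{CGS}, a subsequence converges in $C^2_{loc}$ to a bubble. Near the maximum point of this bubble $v$ has a local maximum, which gives $x_*$.

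If $y_\eps=\xi+s\nu$ with $s<\delta$ along a subsequence, then $u(\xi+t\nu)\ge c\lambda^m/2$ for $\delta\le t\le2\delta$ by Lemma \ref{bdry}. Rescaling at $\xi+\delta\nu$, we would obtain a bubble which is at least $c/2$ on a ray. This is impossible, so $y_\eps\in\Omega_\delta$ for small $\eps$. The same applies to $x_*$.
\end{proof}

\begin{Lem}\label{supinf}
For every peak and every $\sigma\in(0,\delta)$,
\[
\limsup_{\eps\to0}\ \lambda_*^m\min_{\partial B(x_*,\sigma)}u\le\alpha_N\sigma^{2-N}.
\]
\end{Lem}

\begin{proof}
Fix $\theta>1$. The reflection of $U$ in $\partial B(0,\theta)$ is $U_{0,\theta^{-2}}$, which is strictly larger than $U$ for $|y|>\theta$. So for small $\eps$ the conclusion of Lemma \ref{refl} fails for $z=x_*$, $D=B(x_*,\sigma)$ and $r_1=\theta/\lambda_*$. Its hypothesis must fail too. Thus, for some $r\le r_1$ and $y\in\partial D$,
\[
u(y)<u^r(y)\le\Big(\frac\theta{\lambda_*\sigma}\Big)^{N-2}\sup_{B(x_*,r_1)}u=\Big(\frac\theta\sigma\Big)^{N-2}(\alpha_N+o(1))\lambda_*^{-m}.
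\]
Let $\eps\to0$ and then $\theta\to1$.
\end{proof}

Passing to a subsequence, fix a peak $(x_1,\lambda_1)$ at a maximum point of $u$, so that $\lambda_1=\lambda$.

\begin{Prop}\label{mass}
We have $\int_\Omega f(u)\le C\lambda^{-m}$, and hence $\int_\Omega|\nabla u|^2=\int_\Omega uf(u)\le C$.
\end{Prop}

\begin{proof}
Lemma \ref{supinf} with $\sigma=\delta/2$ gives a point $y\in\Omega_{\delta/2}$ such that
\[
C\lambda^{-m}\ge u(y)=\int_\Omega G(y,\cdot)f(u)\ge c\int_{\Omega_\delta}f(u).
\]
By Lemma \ref{bdry}, $f(u(\xi+s\nu))\le2^pf(u(\xi+(s+\delta)\nu))$ for $0<s<\delta$. Integrating in normal coordinates, we get $\int_{\Omega\setminus\Omega_\delta}f(u)\le C\int_{\Omega_\delta}f(u)$.
\end{proof}

Suppose that $(x_1,\lambda_1),\dots,(x_n,\lambda_n)$ are peaks along a subsequence, with $\lambda|x_i-x_j|\to\infty$ for $i\ne j$. Put $\mu_j=\lim(\lambda/\lambda_j)^m\in[1,\infty)$. For fixed $L$ the balls $B(x_j,L/\lambda_j)$ are eventually disjoint, and
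\begin{equation}\label{core}
\lambda^m\int_{B(x_j,L/\lambda_j)}f(u)\to\mu_j\int_{B(0,L)}U^p .
\end{equation}
So Proposition \ref{mass} bounds $n$. We fix a subsequence and such a family with $n$ maximal. Then for each $\eta>0$ there is $L$ such that, for small $\eps$,
\begin{equation}\label{small}
u\le\eta\lambda^m\quad\text{outside }\bigcup_jB(x_j,L/\lambda_j).
\end{equation}
Otherwise there would be, along a subsequence, points $y_\eps$ with $u(y_\eps)>\eta\lambda^m$ and $\lambda|y_\eps-x_j|\to\infty$ for all $j$, and Lemma \ref{peak} would supply one more peak.

\subsection{The pointwise bound and the separation of the peaks}

\begin{Lem}\label{3G}
If $V\ge0$ and $\kappa=\|\Gamma*V\|_\infty$, then $\Gamma*(VW)\le C_N\kappa W$, where $C_N$ depends only on $N$.
\end{Lem}

\begin{proof}
One of $|x-y|$ and $|y-z|$ is at least $|x-z|/2$. Therefore
\[
\Gamma(x-y)\Gamma(y-z)\le2^{N-2}\,\Gamma(x-z)\big(\Gamma(x-y)+\Gamma(y-z)\big).
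\]
So $\Gamma*(Vg)\le2^{N-1}\kappa g$ for $g=\Gamma(\cdot-z)$. The same holds for $g=1$, and hence for $g=\min\{\lambda_j^m,\lambda_j^{-m}\Gamma(\cdot-x_j)\}$, which is comparable to $U_j$. Now sum over $j$.
\end{proof}

\begin{Prop}\label{upper}
We have $u\le CW$ in $\Omega$.
\end{Prop}

\begin{proof}
Let $V=2u^{p-1}\one_{\{u\le\eta\lambda^m\}}+\eps\one_\Omega$. Split the integral $\Gamma*V(x)$ at $|x-y|=t/\lambda$. H\"older's inequality on the outer part and Proposition \ref{mass} give
\begin{align*}
\Gamma*V&\le C\eps+C\eta^{p-1}t^2+C\Big(\int_\Omega u^p\Big)^{\frac{p-1}p}\Big(\int_{|y|>t/\lambda}|y|^{-N-2}\,dy\Big)^{\frac1p}\\
&\le C\big(\eps+\eta^{p-1}t^2+t^{-2/p}\big).
\end{align*}
Choose $t$ large and then $\eta$ small, so that $C_N\|\Gamma*V\|_\infty\le\frac12$ for small $\eps$. By \eqref{small}, a point where $u>\eta\lambda^m$ lies in some $B(x_j,L/\lambda_j)$, and there $u\le\alpha_N\lambda^m\le CU_j$. Thus $f(u)\le Vu+C\sum_jU_j^p$. With $K=\max_{\bar\Omega}u/W<\infty$, Lemma \ref{3G} gives
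\[
u\le\Gamma*f(u)\le\Big(\frac K2+C\Big)W .
\]
Hence $K\le2C$.
\end{proof}

Passing to a subsequence, let $x_j\to a_j\in\Omega_\delta$. We do not yet know that the $a_j$ are distinct. Both $\lambda^mf(u)$ and $uf(u)$ are at most $C\lambda^m(W^p+\eps W)$. This function tends to zero uniformly away from the $a_j$, and its integral over $\Omega\setminus\bigcup_jB(x_j,L/\lambda_j)$ is $O(L^{-2}+\eps)$. By \eqref{core} and its analogue for $uf(u)$,
\begin{equation}\label{meas}
\lambda^mf(u)\rightharpoonup A\sum_j\mu_j\delta_{a_j},\qquad uf(u)\rightharpoonup S^{N/2}\sum_j\delta_{a_j}.
\end{equation}
Green's representation formula and \eqref{green} now give
\begin{equation}\label{outer}
\lambda^mu\to A\sum_j\mu_jG(a_j,\cdot)\quad\text{in }C^1_{loc}(\bar\Omega\setminus\{a_1,\dots,a_n\}).
\end{equation}

\begin{Prop}\label{sep}
For $i\ne j$ we have $|a_i-a_j|\ge c(\Omega)>0$.
\end{Prop}

\begin{proof}
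Insert \eqref{outer} in Lemma \ref{supinf} for the $i$-th peak. Since $A\Gamma(y)=\alpha_N|y|^{2-N}$, the singular part of $G(a_i,\cdot)$ cancels the right-hand side. We are left with
\[
\min_{|y-a_i|=\sigma}\Big(\sum_{j\ne i}\mu_jG(a_j,y)-\mu_iH(a_i,y)\Big)\le0\qquad\text{for all small }\sigma>0.
\]
Letting $\sigma\to0$, we see that $a_j\ne a_i$ and $\mu_jG(a_i,a_j)\le\mu_iR(a_i)$ for $j\ne i$. Exchanging $i$ and $j$ and multiplying gives $G(a_i,a_j)^2\le R(a_i)R(a_j)$. Hence $\Gamma(a_i-a_j)\le2\max_{\Omega_\delta\times\Omega_\delta}H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The lower bound on the norm follows from
\[
\|u\|_{H_0^1}^2=\int_\Omega uf(u)\le C\big(\|u\|_{H_0^1}^{2^*}+\|u\|_{H_0^1}^q\big).
\]
If the upper bound failed, there would be solutions with $\eps\to0$ and $\|u\|_{H^1_0}\to\infty$. Then $\|u\|_\infty\to\infty$, and Proposition \ref{mass} gives a contradiction. In case (1), Schauder estimates give a limit in $C^2(\bar\Omega)$. It is nonzero by the lower bound, and so positive by the strong maximum principle.

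In case (2), properties (a), (c) and (g) belong to the definition of a peak. Property (b) follows from $a_j\in\Omega_\delta$ and Proposition \ref{sep}, (h) is \eqref{outer}, and the upper bound in (e) is Proposition \ref{upper}. For $x$ in a compact set $K\subset\Omega$, \eqref{green} and \eqref{core} give
\[
u(x)\ge\int_{B(x_j,1/\lambda_j)}G(x,\cdot)f(u)\ge c_K\lambda_j^{-m}\big(|x-x_j|+\lambda_j^{-1}\big)^{2-N},
\]
which is the lower bound in (e). Since $u$ is bounded in $H^1_0$ and tends to $0$ almost everywhere, it tends to $0$ weakly in $H^1_0$ and strongly in $L^2$. The lower bound on the norm excludes strong convergence in $H^1_0$. Next, (d) follows from \eqref{meas} and
\[
\int_\Omega\varphi|\nabla u|^2=\int_\Omega\varphi uf(u)+\frac12\int_\Omega u^2\Delta\varphi,\qquad\varphi\in C^2(\bar\Omega).
\]
Finally, (c), the identity \eqref{poho} and (h) give
\[
\eps\lambda^{mq-N}\le C\eps\int_\Omega u^q\le C\int_{\partial\Omega}|\nabla u|^2\le C\lambda^{2-N},
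\]
which is (f).
\end{proof}

\section{Decomposition of the solutions}

From now on $q>\max\{2,\frac4{N-2}\}$, so that $q>\frac N{N-2}$, and we are in alternative (2). Put $d=\delta_0/8$ and $D_j=B(x_j,d)$. All the scales are comparable to $\lambda$. We have $U_j\le C\lambda^{-m}$ outside $D_j$, and so $0\le U_j-PU_j\le C\lambda^{-m}$ in $\Omega$ by the maximum principle.

\begin{Lem}\label{orth}
The parameters can be modified as in Theorem \ref{T2} so that the orthogonality conditions hold.
\end{Lem}

\begin{proof}
By (c), (e) and dominated convergence after rescaling, $f(u)-\sum_jU_j^p\to0$ in $L^{\frac{2N}{N+2}}(\Omega)$. Hence $\|u-\sum_jPU_j\|_{H^1_0}\to0$. Minimize $\|u-\sum_jPU_{x_j',\lambda_j'}\|^2_{H^1_0}$ over the compact set where $\lambda_j|x_j'-x_j|\le1$ and $\frac12\le\lambda_j'/\lambda_j\le2$. At a minimizer, $\sum_j(PU_{x_j',\lambda_j'}-PU_j)\to0$ in $L^{2^*}$. Rescaling at $x_j$, we see that every limit $(y,\theta)$ of $(\lambda_j(x'_j-x_j),\lambda_j'/\lambda_j)$ satisfies $U_{y,\theta}=U$, that is, $(y,\theta)=(0,1)$. So the minimizer is interior for small $\eps$, and the vanishing of the gradient there is the required orthogonality.
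\end{proof}

In this section and the next we use the modified parameters, for which (b)--(h) still hold. Let $w=u-\sum_jPU_j$, so that $-\Delta w=u^p-\sum_jU_j^p+\eps u^{q-1}$. We have $u=U_j+w+O(\lambda^{-m})$ in $D_j$, and $W\le C\lambda^{-m}$ outside $\bigcup_jD_j$. With (e) this gives
\begin{equation}\label{Dw}
|\Delta w|\le CW^{p-1}(|w|+\lambda^{-m})+C\eps W^{q-1}\quad\text{in }\Omega .
\end{equation}

\begin{Lem}\label{Linf}
We have $\|w\|_\infty\le C\lambda^{-m}$.
\end{Lem}

\begin{proof}
Suppose that $\lambda^m\|w\|_\infty\to\infty$ along a subsequence, and put $\zeta=w/\|w\|_\infty$. By (f), $\eps\lambda^{m(q-1)-2}\le C\lambda^{-m}$. So \eqref{Dw} and Lemma \ref{pot}(i) give
\begin{equation}\label{zeta}
|\zeta|\le C\,\Gamma*(W^{p-1}|\zeta|)+o(1)\quad\text{uniformly in }\Omega .
\end{equation}
For the same reason $\zeta_j=\zeta(x_j+\cdot/\lambda_j)$ satisfies $-\Delta\zeta_j=pU^{p-1}\zeta_j+o(1)$ locally uniformly. A subsequence converges in $C^1_{loc}$ to a bounded solution $\psi$ of $-\Delta\psi=pU^{p-1}\psi$. By Lemma \ref{ker}, $\psi$ is a combination of the functions $\psi_0,\dots,\psi_N$ defined there. The orthogonality conditions read $\int U^{p-1}\psi_i\zeta_j=0$, and they pass to the limit because $U^{p-1}\psi_i\in L^1$. Hence $\psi=0$. By Lemma \ref{pot}(ii) the right-hand side of \eqref{zeta} tends to zero uniformly, which contradicts $\|\zeta\|_\infty=1$.
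\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $r=\frac{2N}{N+2}$. Sobolev's inequality, \eqref{Dw}, Lemma \ref{Linf} and (f) give
\[
\|w\|_{H^1_0}\le C\lambda^{-m}\|W^{p-1}\|_{L^r(\Omega)}+C\lambda^{2-mq}\|W^{q-1}\|_{L^r(\Omega)}.
\]
We evaluate this with \eqref{int}. Up to a constant, the first term is at most $\lambda^{2-N}$, $\lambda^{-4}(\ln\lambda)^{1/r}$ or $\lambda^{-\frac{N+2}2}$, according as $N<6$, $N=6$ or $N>6$. The second is at most $\lambda^{\frac{N+2}2-(N-2)q}$, $\lambda^{2-N}(\ln\lambda)^{1/r}$ or $\lambda^{2-N}$, according as $q<q_*$, $q=q_*$ or $q>q_*$. Since $q_*\le2$ for $N\ge6$, this proves \eqref{wH1}.
\end{proof}

\section{Rate of blow-up and location of the peaks}

\subsection{Two integral identities}
For $|y|\le d$ put
\[
K_j(y,z)=G(x_j+y,z)-\Gamma(x_j+y-z)\one_{D_j}(z),\qquad h_j(y)=\int_\Omega K_j(y,z)f(u(z))\,dz .
\]
Then $h_j$ is harmonic in $B(0,d)$ and $C^1$ on its closure. In integrals over $D_j$ we write $x=x_j+y$. Let $\mathcal F(s)=\int_0^sf$, and let $\mathbf n$ be the outer unit normal.

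\begin{Lem}\label{ident}
For any choice of the center $x_j$ near $a_j$,
\begin{align}
\int_{D_j}f(u)\nabla h_j&=\int_{\partial D_j}\mathcal F(u)\,\mathbf n,\label{I1}\\
\int_{D_j}f(u)(mh_j+y\cdot\nabla h_j)+\frac{m\gamma}q\,\eps\int_{D_j}u^q&=d\int_{\partial D_j}\mathcal F(u).\label{I2}
\end{align}
\end{Lem}

\begin{proof}
With $u$ in place of $h_j$, both identities follow from the divergence theorem, since $N\mathcal F(u)-muf(u)=\frac{m\gamma}q\eps u^q$. The difference $u-h_j=\Gamma*(f(u)\one_{D_j})$ contributes nothing, because the kernels
\[
\nabla\Gamma(y-y')\qquad\text{and}\qquad m\Gamma(y-y')+y\cdot\nabla\Gamma(y-y')=\tfrac12(y+y')\cdot\nabla\Gamma(y-y')
\]
are locally integrable and antisymmetric in $(y,y')$.
\end{proof}

The main part of $h_j$ will be expressed by
\[
g_j(y;\vec x,\vec s)=-s_jH(x_j+y,x_j)+\sum_{l\ne j}s_lG(x_j+y,x_l).
\]
The symmetry of $G$ and $H$ shows that
\begin{equation}\label{g}
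g_j(0)=-(M(\vec x)\vec s\,)_j,\qquad 2s_j\nabla_yg_j(0)=-\nabla_{x_j}\langle\vec s,M(\vec x)\vec s\,\rangle .
\end{equation}

\begin{Prop}\label{red}
With $t_j=\lambda_j^{-m}$,
\[
A^2t_j(M(\vec x)\vec t\,)_j=\frac{\gamma B}q\eps t_j^\gamma+O(\lambda^{-2m}F),\qquad
\nabla_{\vec x}\langle\vec t,M(\vec x)\vec t\,\rangle=O(\lambda^{-2m}F).
\]
\end{Prop}

\begin{proof}
By (e) and (f), outside $\bigcup_jD_j$ we have $f(u)\le C\lambda^{-m}F$ and $\mathcal F(u)\le C\lambda^{-2m}F$. By \eqref{int} and (f),
\[
\int_\Omega W^{p-1}+\lambda^m\eps\int_\Omega W^{q-1}\le CF .
\]
Indeed, the second term is $O(\lambda^{N-(N-2)q}+\lambda^{2-N})$, with an extra factor $\ln\lambda$ if $q=\frac{2N-2}{N-2}$, a value which is excluded when $N=3$. Lemma \ref{Linf} gives $|u-U_j|\le C\lambda^{-m}$ in $D_j$. Therefore
\begin{equation}\label{L1}
\int_{D_j}|f(u)-U_j^p|\le C\lambda^{-m}F,\qquad\eps\int_{D_j}u^q=\eps Bt_j^\gamma+O(\lambda^{-2m}F).
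\end{equation}
Now $U_j$ is radial about $x_j$, and $\int_{D_j}U_j^p=At_j(1+O(\lambda^{-2}))$. By the mean value property, every bounded harmonic function $\varphi$ on $D_j$ satisfies
\begin{equation}\label{mean}
\int_{D_j}f(u)\varphi=At_j\varphi(x_j)+O(\lambda^{-m}F\|\varphi\|_\infty).
\end{equation}
Apply this on each $D_l$ to $K_j(y,\cdot)$ and $\nabla_yK_j(y,\cdot)$, and use \eqref{green} outside these balls. We obtain
\[
h_j=Ag_j(\cdot\,;\vec x,\vec t\,)+O(\lambda^{-m}F)\quad\text{in }C^1(\bar B(0,d)).
\]
Apply \eqref{mean} once more, to the harmonic functions $\nabla h_j$ and $mh_j+y\cdot\nabla h_j$ in Lemma \ref{ident}. Together with \eqref{L1} and \eqref{g}, this gives the result.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}
Put $\vec\mu_\eps=\vec t/t_1\to\vec\mu$ and $e=\frac{\gamma B}{qA^2}\eps t_1^{\gamma-2}$. Note that $t_1^{\gamma-2}=\lambda_1^{mq-2}$. Proposition \ref{red} becomes
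\begin{equation}\label{sys}
(M(\vec x)\vec\mu_\eps)_j=e\mu_{j,\eps}^{\gamma-1}+O(F),\qquad\langle\vec\mu_\eps,\nabla M(\vec x)\vec\mu_\eps\rangle=O(F).
\end{equation}
Pairing the first equation with the positive vector $\Lambda(\vec x)$, we get
\begin{equation}\label{rhoe}
\rho(\vec x)=k_\eps e+O(F),\qquad k_\eps\to k>0 .
\end{equation}
So $\rho(\vec a)\ge0$ and $e\to\rho(\vec a)/k$.

\emph{The case $\rho(\vec a)>0$.} Let $T=\eps^{1/(2-\gamma)}$. Since $e$ has a positive limit, $\ell_{j,\eps}^m=t_j/T$ tends to some $s_j\in(0,\infty)$, which is \eqref{rate}. After division by $T^2$, Proposition \ref{red} says that $\nabla\Psi(\vec x,\vec t/T)=O(F)$. Hence $(\vec a,\vec s)$ is a critical point of $\Psi$. If it is nondegenerate, then $|\vec x-\vec a|+|\vec t/T-\vec s\,|=O(F)$ by the inverse function theorem. Finally, in the variables $\sigma_j=s_j^2$ (the usual substitution for sublinear problems),
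\[
\Psi(\vec a,\cdot)=\frac{A^2}2\Big(\sum_jR(a_j)\sigma_j-\sum_{i\ne j}G(a_i,a_j)\sqrt{\sigma_i\sigma_j}\Big)-\frac Bq\sum_j\sigma_j^{\gamma/2}.
\]
This is strictly convex because $0<\gamma<2$. So its critical point is unique and is a minimizer.

\emph{The case $\rho(\vec a)=0$.} Write $\rho=\rho(\vec x)\to0$. By \eqref{rhoe}, $e=O(|\rho|+F)$, and then $(M(\vec x)-\rho)\vec\mu_\eps=O(|\rho|+F)$ by \eqref{sys}. The eigenvalue $\rho(\vec a)$ is simple, and $\vec\mu_\eps$ and $\Lambda(\vec x)$ both have first component $1$. Therefore $\vec\mu_\eps=\Lambda(\vec x)+O(|\rho|+F)$, and the second equation in \eqref{sys} gives
\[
\nabla\rho(\vec x)=|\Lambda(\vec x)|^{-2}\langle\Lambda(\vec x),\nabla M(\vec x)\Lambda(\vec x)\rangle=O(|\rho|+F).
\]
In particular $\vec\mu=\Lambda(\vec a)$ and $\nabla\rho(\vec a)=0$. As a simple eigenvalue of a real analytic matrix, $\rho$ is real analytic near $\vec a$. Theorem \ref{Loj} gives $|\rho|^\theta\le C(|\rho|+F)$ with $\theta\in(0,1)$. Hence $|\rho|\le CF^{1/\theta}=o(F)$, and so $e$ and $\nabla\rho(\vec x)$ are $O(F)$.\qed

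\section{Local uniqueness and nondegeneracy}

Here we use the unmodified parameters of Theorem \ref{T1}, so that $\nabla u(x_j)=0$. A tilde marks the objects attached to $\tilde u$. With $T=\eps^{1/(2-\gamma)}$ and $s_j=\ell_j^m$, both $\lambda_j^{-m}/T$ and $\tilde\lambda_j^{-m}/T$ tend to $s_j$. The point $(\vec a,\vec s)$ is a nondegenerate critical point of $\Psi$.

\begin{proof}[Proof of uniqueness in Theorem \ref{T4}]
Suppose that $u\ne\tilde u$ along a sequence $\eps\to0$.

\emph{Step 1. Aligning the peaks.} Fix $\chi_j\in C_c^\infty(B(a_j,3d))$ equal to $1$ on $B(a_j,2d)$. For small $\eps$ the map
\[
\tau(x)=x+\sum_j\chi_j(x)(\tilde x_j-x_j)
\]
is a diffeomorphism of $\bar\Omega$ which translates $D_j$ onto $\tilde D_j$. The function $\hat u=\tilde u\circ\tau$ satisfies $\hat u\le CW$ and $\nabla\hat u(x_j)=0$, and it has property (c) with the parameters of $u$. Put
\[
\phi=\frac{\hat u-u}\eta,\qquad X_j=\frac{\tilde x_j-x_j}\eta,
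\]
where $\eta>0$ is chosen so that
\begin{equation}\label{norm}
|X|+\|\phi/W\|_\infty=1 .
\end{equation}
Then $\phi=0$ on $\partial\Omega$, $\nabla\phi(x_j)=0$, and
\begin{equation}\label{phi}
-\Delta\phi=Q\phi+k,\qquad0\le Q\le C(W^{p-1}+\eps),\qquad|k|\le C|X|\lambda^{-m}.
\end{equation}
Here $Q=\int_0^1f'(u+t(\hat u-u))\,dt$ and $\eta k=(\Delta\tilde u)\circ\tau-\Delta\hat u$. The bound on $k$ holds because $k$ is supported in the annuli $2d\le|x-a_j|\le3d$, near which $\tilde u=O(\lambda^{-m})$ in $C^2$ by (h) and Schauder estimates.

\emph{Step 2. The limit at the peaks.} Along a subsequence $X\to\dot x$, and $\lambda_j^{-m}\phi(x_j+\cdot/\lambda_j)$ converges in $C^1_{loc}$ to a bounded solution of $-\Delta\psi=pU^{p-1}\psi$ with $\nabla\psi(0)=0$. By Lemma \ref{ker} this limit is $b_j\psi_0$ for some $b_j\in\R$. Put $\dot s_j=-mb_js_j$.

Differentiating $\int U_{0,\theta}^p=A\theta^{-m}$ and $\int U_{0,\theta}^q=B\theta^{-m\gamma}$ at $\theta=1$ gives $\int pU^{p-1}\psi_0=-mA$ and $\int qU^{q-1}\psi_0=-m\gamma B$. Since $|\phi|\le W$, we obtain as in \eqref{meas}
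\begin{equation}\label{lim1}
\frac{f(\hat u)}T\rightharpoonup A\sum_js_j\delta_{a_j},\qquad
\frac{f(\hat u)-f(u)}{T\eta}=\frac{Q\phi}T\rightharpoonup A\sum_j\dot s_j\delta_{a_j}.
\end{equation}
Both densities are bounded in $L^1$ and tend to zero uniformly away from the $a_j$. Using $\eps T^{-2}=T^{-\gamma}$ and dominated convergence, we also have
\begin{equation}\label{lim2}
\frac\eps{T^2\eta}\int_{D_j}(\hat u^q-u^q)\to\gamma Bs_j^{\gamma-1}\dot s_j,\qquad
\sup_{\partial D_j}\frac{|\mathcal F(\hat u)-\mathcal F(u)|}{T^2\eta}\to0 .
\end{equation}

\emph{Step 3. The vector $(\dot x,\dot s)$ vanishes.} Write $g_j=g_j(\cdot\,;\vec a,\vec s)$, and let $\dot g_j$ be its derivative with respect to the parameters in the direction $(\dot x,\dot s)$. As in \eqref{outer}, $h_j/T\to Ag_j$ in $C^1(\bar B(0,d))$. A change of variables gives $\tilde h_j(y)=\int_\Omega\hat K_j(y,z)f(\hat u(z))\,dz$, where $\hat K_j(y,z)=\tilde K_j(y,\tau(z))\det\tau'(z)$. For $z\in B(a_j,2d)$ the singular parts of the two kernels coincide, and
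\[
\hat K_j(y,z)-K_j(y,z)=H(x_j+y,z)-H(x_j+y+\eta X_j,z+\eta X_j).
\]
For the other $z$ we are away from the singularity of $G$. Since $\eta X\to0$, the quotient $(\hat K_j-K_j)/\eta$ and its $y$-gradient converge uniformly to continuous functions. At $z=a_l$ the limit is the derivative, in the direction $\dot x$, of the coefficient of $s_l$ in $g_j$. By \eqref{lim1},
\[
\frac{\tilde h_j-h_j}{T\eta}=\int_\Omega\frac{\hat K_j-K_j}\eta\,\frac{f(\hat u)}T+\int_\Omega K_j\frac{Q\phi}T\to A\dot g_j\quad\text{in }C^1(\bar B(0,d)).
\]
Now subtract the identities \eqref{I1} and \eqref{I2} for $u$ from those for $\tilde u$, and divide by $T^2\eta$. By \eqref{lim1} and \eqref{lim2}, the limits are
\[
\dot s_j\nabla g_j(0)+s_j\nabla\dot g_j(0)=0,\qquad
A^2\big(\dot s_jg_j(0)+s_j\dot g_j(0)\big)+\frac{\gamma^2B}qs_j^{\gamma-1}\dot s_j=0 .
\]
By \eqref{g}, these say that $\nabla_{x_j}\Psi$ and $s_j\partial_{s_j}\Psi$ have zero derivative at $(\vec a,\vec s)$ in the direction $(\dot x,\dot s)$. As $(\vec a,\vec s)$ is a nondegenerate critical point, $\dot x=0$ and $\dot s=0$.

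\emph{Step 4. Conclusion.} We now know that $X\to0$, and that $\zeta=\phi/W\to0$ uniformly on each ball $B(x_j,L/\lambda_j)$. By Lemma \ref{pot}(ii), $V=W^{p-1}|\zeta|+\eps\one_\Omega$ satisfies $\|\Gamma*V\|_\infty\to0$. Since $\lambda^{-m}\le CW$ in $\Omega$, \eqref{phi} and Lemma \ref{3G} give
\[
|\phi|\le C\,\Gamma*(VW)+C|X|\lambda^{-m}=o(1)W .
\]
This contradicts \eqref{norm}.
\end{proof}

\begin{proof}[Proof of nondegeneracy in Theorem \ref{T4}]
Suppose that \eqref{lin} has a solution $v\ne0$ along a sequence $\eps\to0$. The Hessian $\nabla^2u(x_j)$ is invertible by (c). Put
\[
X_j=-\nabla^2u(x_j)^{-1}\nabla v(x_j),\qquad Y=\sum_j\chi_jX_j,\qquad\phi=v+Y\cdot\nabla u,
\]
and multiply $v$ by a constant so that \eqref{norm} holds. Then $\nabla\phi(x_j)=0$, and \eqref{phi} holds with $Q=f'(u)$ and $k=-2\nabla Y:\nabla^2u-\Delta Y\cdot\nabla u$.

For fixed $\eps$, let $\tilde u=u+\eta v$ and $\tilde x_j=x_j+\eta X_j$, with $\eta\to0$. By Hopf's lemma $\tilde u>0$ for small $\eta$, and $-\Delta\tilde u=f(\tilde u)+o(\eta)$ uniformly. Thus $\tilde u-\int_\Omega G(\cdot,z)f(\tilde u(z))\,dz=o(\eta)$ in $C^1$, and the proof of Lemma \ref{ident} gives \eqref{I1} and \eqref{I2} for $\tilde u$ up to $o(\eta)$. Define $\tau$, $\hat u$ and $\hat K_j$ as above, and note that $\partial_\eta\hat u|_{\eta=0}=\phi$. Differentiating the two identities at $\eta=0$, we obtain the relations used in Step 3, with the difference quotients of $f(u)$, $u^q$, $\mathcal F(u)$ and $K_j$ replaced by
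\[
Q\phi,\qquad qu^{q-1}\phi,\qquad f(u)\phi,\qquad\partial_\eta\hat K_j|_{\eta=0},
\]
and with $\hat u$ replaced by $u$ elsewhere. These four quantities have the same bounds, and the same limits as $\eps\to0$, as the difference quotients. So Steps 2--4 apply and again contradict \eqref{norm}.
\end{proof}

\appendix
\section{Preliminaries}

\subsection{Known results}
The Green function is smooth on $\bar\Omega\times\bar\Omega$ off the diagonal, and $H$ is real analytic in $\Omega\times\Omega$. For $x,y\in\Omega$ and compact $K\subset\Omega$,
\begin{equation}\label{green}
0<G(x,y)\le\Gamma(x-y),\qquad|\nabla_xG|\le C|x-y|^{1-N},\qquad G\ge c_K\Gamma(x-y)\ \text{ on }K\times K .
\end{equation}
Multiplying \eqref{P} by $x\cdot\nabla u+mu$ gives the classical Poho\v zaev identity
\begin{equation}\label{poho}
\Big(\frac Nq-m\Big)\eps\int_\Omega u^q=\frac12\int_{\partial\Omega}|\nabla u|^2\,x\cdot\mathbf n .
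\end{equation}

\begin{Thm}[\cite{CGS}]\label{CGS}
Every nonnegative $C^2$ solution $v\not\equiv0$ of $-\Delta v=v^p$ in $\R^N$ is a bubble $U_{x,\lambda}$.
\end{Thm}

The rest of the Appendix is not used for Theorem \ref{T1}.

\begin{Thm}[\cite{Lo}]\label{Loj}
If $g$ is real analytic near $a$ and $g(a)=0$, then $|g|^\theta\le C|\nabla g|$ near $a$ for some $\theta\in(0,1)$.
\end{Thm}

\subsection{Estimates for bubbles}
Integration in polar coordinates gives, for $t>0$,
\begin{equation}\label{int}
\int_\Omega W^t\le C\begin{cases}\lambda^{-mt},&t<\frac N{N-2},\\ \lambda^{-N/2}\ln\lambda,&t=\frac N{N-2},\\ \lambda^{mt-N},&t>\frac N{N-2}.\end{cases}
\end{equation}

\begin{Lem}\label{pot}
\textup{(i)} If $t>\frac2{N-2}$, then $\|\Gamma*W^t\|_\infty\le C\lambda^{mt-2}$.

\textup{(ii)} If $|\zeta|\le1$ and $\zeta\to0$ uniformly on $B(x_j,L/\lambda_j)$ for every $j$ and $L$, then $\|\Gamma*(W^{p-1}|\zeta|)\|_\infty\to0$.
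\end{Lem}

\begin{proof}
Use $W^t\le C\sum_jU_j^t$ and rescale at $x_j$. The Newtonian potential of a nonnegative radial function is largest at the origin. So (i) follows from $\int\Gamma U^t<\infty$, and (ii) from $\int_{|y|>L}\Gamma U^{p-1}=O(L^{-2})$.
\end{proof}

\subsection{The linearized equation}
Let $\psi_0=\partial_\theta U_{0,\theta}|_{\theta=1}$ and $\psi_i=\partial_iU$ for $1\le i\le N$.

\begin{Lem}\label{ker}
Every bounded solution of $-\Delta\psi=pU^{p-1}\psi$ in $\R^N$ is a linear combination of $\psi_0,\dots,\psi_N$.
\end{Lem}

\begin{proof}
For solutions in $\mathcal D^{1,2}(\R^N)$ this is \cite[Lemma A.1]{BE}. If $\psi$ is bounded, Liouville's theorem gives $\psi=b+\Gamma*(pU^{p-1}\psi)$ with $b$ constant, and the potential vanishes at infinity. The spherical mean of $\psi$ is a regular radial solution, hence a multiple of $\psi_0$, so $b=0$. The integral equation improves a bound $|\psi|\le C(1+|y|)^{-k}$ to the same bound with $\min\{k+1,N-2\}$ in place of $k$. Therefore $|\psi|\le CU$, and $\psi\in\mathcal D^{1,2}(\R^N)$.
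\end{proof}

\end{document}
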